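\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\risk}{\operatorname{risk}}
\newcommand{\Vjoint}{V_{\mathrm{joint}}}
\newcommand{\Vprod}{V_{\mathrm{prod}}}

\title{Persuasion by Parts with Submodular Payoffs and Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

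\begin{abstract}
In persuasion by parts, each of $n$ sources observes one independent coordinate of the state and signals about that coordinate alone. Jia, Wang, and Xu showed that for one receiver with an additive payoff, the designer retains a constant times the square of the centralized value. They asked what happens for monotone submodular payoffs and for several receivers.

We answer both questions. Let $d$ receivers have arbitrary monotone submodular payoffs, and let the designer's objective $g\colon\R^d\to[0,1]$ be any nondecreasing function of their posterior expected payoffs. We prove
\[
  \Vprod(g)\;\ge\;c_d\,\Vjoint(g)^{d+1},
\]
where $c_d>0$ depends only on $d$. This holds even if the centralized designer may signal privately to each receiver. The exponent $d+1$ is optimal for every $d$, already for additive payoffs, and public interaction among the sources does not improve it. A single experiment, chosen without knowing $g$, achieves every exponent $d+1+\varepsilon$. The main tool is a new inequality of Hoffmann-J{\o}rgensen type for monotone submodular functions of independent random variables.
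\end{abstract}

\section{Introduction}

A designer in Bayesian persuasion~\cite{KG} gains by pooling states that fall a little short of what the receiver demands with states that exceed it. This is easy for someone who sees the whole state. It is harder when the state is scattered among laboratories, suppliers, or departments that report separately. Jia, Wang, and Xu~\cite{JWX} named the second situation \emph{persuasion by parts} and determined its cost for one receiver who cares about a sum of independent coordinates. If a centralized designer succeeds with probability $q$, then separate sources can succeed with probability $\Omega(q^2)$, however many sources there are.

Many decisions are not based on a single sum. An investor who evaluates a portfolio of patents counts two patents protecting the same product only once. A buyer of a redundant system gains less from each additional working component. Such payoffs have diminishing returns. Moreover, a project often needs the approval of several parties, such as a lender, a regulator, and a customer, who read the same reports and value them differently.

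It is not clear that any guarantee survives in these settings. For XOS payoffs, the next class above submodular functions in the usual hierarchy, the value of separate signaling can be exponentially small in the number of sources while the centralized value is $1/2$ \cite[Proposition~4.6]{JWX}. Submodular payoffs and multiple receivers were both left open in~\cite[Section~5]{JWX}. We therefore ask:
\begin{quote}
\emph{What does decentralization cost when several receivers must be persuaded and their payoffs have diminishing returns?}
\end{quote}

\subsection{Model and baseline bounds}

Let $X=(X_1,\dots,X_n)$ have independent real coordinates, and let $\Omega$ be the product of their supports. Source $i$ observes $X_i$. There are $d$ receivers, and receiver $j$ has a payoff $f_j\colon\Omega\to\R$ with $\E|f_j(X)|<\infty$. All sets and functions are assumed to be Borel. Unless stated otherwise, each $f_j$ is \emph{monotone submodular}: it is nondecreasing in every coordinate, and
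\[
  f_j(x\vee x')+f_j(x\wedge x')\;\le\;f_j(x)+f_j(x')\qquad\text{for all }x,x'\in\Omega,
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Examples are sums with nonnegative weights, nondecreasing concave functions of such sums, $\max_i x_i$, and all monotone submodular set functions on $\{0,1\}^n$. We assume no bound on the payoffs or on their marginals.

\begin{definition}[Joint and product experiments]
A \emph{joint experiment} draws signals $(S_1,\dots,S_d)$ from a distribution that depends on all of $X$. Receiver $j$ sees $S_j$ and has posterior payoff $Y_j:=\E[f_j(X)\mid S_j]$. In a \emph{product experiment}, each source draws one signal from its own coordinate and independent private randomness. All receivers see all $n$ signals, and $Y_j$ is the conditional expectation of $f_j(X)$ given them.
\end{definition}

A \emph{decision function} is a coordinatewise nondecreasing function $g\colon\R^d\to[0,1]$. If an experiment $\Pi$ induces the vector $Y_\Pi=(Y_1,\dots,Y_d)$, its value is $V_\Pi(g):=\E[g(Y_\Pi)]$. We write $\Vprod(g)$ and $\Vjoint(g)$ for the supremum of $V_\Pi(g)$ over product and joint experiments.

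Decision functions include unanimity, $g(y)=\1_{\{y\ge t\}}$ for $t\in\R^d$, and every other monotone voting rule among receivers with known or independently drawn cutoffs. They also cover one receiver with actions $0,\dots,d$ and a designer who prefers higher actions. In that case $f_j$ is the gain from action $j$ over action $j-1$, and the highest optimal action is a nondecreasing function of $Y_\Pi$.

The model of~\cite{JWX} is the case $d=1$ and $f_1(x)=\sum_i x_i$, for which they prove $\Vprod(g)\ge\Vjoint(g)^2/144$. For general monotone submodular payoffs, we know of no earlier guarantee independent of $n$, even with one receiver.

\paragraph{Uniform coordinates.}
With private randomness, source $i$ can generate a uniform variable on $(0,1)$ whose image under the quantile function of $X_i$ is $X_i$. Composing with quantile functions preserves monotonicity and submodularity. So in proving our guarantees we assume that \emph{$X$ is uniform on $(0,1)^n$}.

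A set is \emph{increasing} if it is closed under raising coordinates. We write $e_i$ for the $i$th unit vector, so $x\vee ue_i$ is $x$ with coordinate $i$ raised to at least $u$. The \emph{top-$s$ pool} of source $i$ is a signal after which $X_i$ is uniform on $(1-s,1)$.

\subsection{Our results}

\begin{maintheorem}[The exponent is $d+1$]
For every product prior and all monotone submodular payoffs $f_1,\dots,f_d$:
\begin{enumerate}[label=(\roman*)]
\item (Theorem~\ref{thm:known}) every decision function satisfies
\[
  \Vprod(g)\;\ge\;c_d\,\Vjoint(g)^{d+1};
\]
\item (Theorem~\ref{thm:universal}) there is one product experiment $\Pi$ such that, for every $\varepsilon>0$ and every decision function,
\[
  V_\Pi(g)\;\ge\;c_{d,\varepsilon}\,\Vjoint(g)^{d+1+\varepsilon}.
\]
\end{enumerate}
The positive constants depend only on their subscripts. For no $d$ can the exponent $d+1$ in (i) be lowered (Theorem~\ref{thm:lower}).
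\end{maintheorem}

For one receiver, the quadratic law therefore extends from sums to all monotone submodular payoffs. For $d$ receivers, paying the quadratic loss once per receiver would suggest the exponent $2d$. In fact each additional receiver costs only one more factor of the joint value.

Section~\ref{sec:limits} gives the matching limitations.
\begin{itemize}
\item Theorem~\ref{thm:lower} uses only $d+1$ sources and additive payoffs, and it applies to all public interactive protocols. Thus sequential signaling, another direction raised in~\cite{JWX}, does not improve the worst-case exponent.
\item Proposition~\ref{prop:monotone} shows that monotonicity is needed. There is no guarantee independent of $n$ for one nonmonotone submodular payoff, or for two additive payoffs with weights of opposite signs.
\end{itemize}
We have not optimized the constants. For a single additive receiver, the quantitative bounds of~\cite{JWX} are better than ours.

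\subsection{Technical overview}

\paragraph{One shared event and one lift per receiver (Section~\ref{sec:known}).}
Suppose a joint experiment reaches an increasing set $D\subseteq\R^d$ with probability $q$. We find a target $t\in D$ and divide the receivers into two groups. An easy receiver meets her target under full revelation with probability $\Omega(q)$. The remaining receivers all come close to their targets on one increasing event of probability $\Omega(q)$. Here ``close'' is measured against each receiver's expected surplus. We then lift each of them to her target at a cost of at most one more factor of order $q$. This accounts for the exponent $d+1$.

\paragraph{Where the surplus comes from (Section~\ref{sec:tail}).}
A source can exploit surplus only if that surplus is due to its own coordinate. In the XOS counterexample of~\cite{JWX}, it comes instead from a rare coincidence of all the coordinates. We must show that submodular functions cannot hide surplus in this way. Theorem~\ref{thm:tail} says that, apart from individually powerful values of single coordinates, the probability of a large gain is bounded by a high power of the probability of a moderate gain.

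To prove it, we raise a uniformly random point into the event of a large gain by a bounded number of moves. By submodularity, one of these moves yields a moderate gain when applied alone. Some moves change the distribution by a bounded likelihood ratio, and these are easy to control. The difficulty lies in moves that raise one coordinate to a very rare value chosen in response to earlier coordinates. We show that such values can be taken from finite menus, fixed in advance, on which no online choice is likely to yield a moderate gain.

\subsection{Related work}

\paragraph{Decentralized and multi-receiver persuasion.}
The closest work is~\cite{JWX}. We take from it the model, sparse pooling, the balance of surplus against deficit, the reduction to level sets of $g$, and the mixture over dyadic levels. Our lower bound extends its two-source example. Its capacity lemma uses the fact that a partial sum summarizes a prefix of the coordinates in one number. Submodular functions have no such summary, and Theorem~\ref{thm:tail} replaces that step.

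Independent signaling has also been studied when the receiver selects one of several options~\cite{DX,MIC}. In private persuasion~\cite{AB,BB}, submodularity is a property of the sender's objective over sets of receivers. Here it is a property of each receiver's payoff over the state. Bayesian conversations~\cite{PSSZ} compare interactive protocols with mediators.

\paragraph{Tail inequalities.}
The standard concentration bounds for submodular functions with bounded marginals~\cite{CVZ,Vondrak,BH} work at the scale of the square root of the mean or median. That scale can be much larger than the actual fluctuations, which are what matter for pooling. Theorem~\ref{thm:tail} is closer to the Hoffmann-J{\o}rgensen inequality for sums~\cite{HJ}, and to the variance-sensitive inequality of Paouris and Valettas for convex functions of Gaussian vectors~\cite{PV}.

Our likelihood-ratio moves are a discrete form of the F\"ollmer process~\cite{Lehec,KL}. Lemma~\ref{lem:random} uses the stopping argument that compares maxima of tangent sequences~\cite{Hitczenko}. The use of random menus was suggested by the sprinkling arguments for expectation thresholds~\cite{FKNP}.

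\section{Known decision functions}\label{sec:known}

\begin{theorem}[Guarantee for a known decision function]\label{thm:known}
For every $d\ge1$ there is $c_d>0$ such that $\Vprod(g)\ge c_d\Vjoint(g)^{d+1}$ for every product prior, all monotone submodular payoffs $f_1,\dots,f_d$, and every decision function $g$.
\end{theorem}

In this section, $c$ denotes a positive constant that depends only on $d$ and may change between occurrences. We fix
\[
  K:=d\,2^{d+1},\qquad \eta:=(1+1/d)^{1/d}-1\in(0,1],\qquad k:=\lceil 8/\eta\rceil,\qquad \alpha:=\frac1{64k^2K}.
\]

\subsection{Targets for the receivers}

Fix $q\in(0,1]$. For each receiver $j$, choose a quantile $a_j$ with
\[
  \Pp(f_j(X)>a_j)\;\le\;\alpha q\;\le\;\Pp(f_j(X)\ge a_j),
\]
and set $U_j:=\E[(f_j(X)-a_j)_+]$ and $\delta_j:=KU_j/q$. For $J\subseteq[d]$, define a target $t^J\in\R^d$ and an increasing event $G_J$ by
\[
  t^J_j:=a_j+\delta_j\1_{\{j\in J\}},\qquad G_J:=\{x: f_j(x)\ge a_j-\delta_j\text{ for all }j\in J\}.
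\]
Call $J$ \emph{admissible} for $q$ if $U_j>0$ for all $j\in J$ and $\Pp(G_J)\ge2^{-d-1}q$. These definitions do not involve $g$.

\begin{lemma}[Target lemma]\label{lem:target}
Let $D\subseteq\R^d$ be increasing. If a joint experiment has $\Pp(Y\in D)\ge q$, then $t^J\in D$ for some $J$ that is admissible for $q$.
\end{lemma}

\begin{proof}
Choose $J$ so that the event $H$ on which $Y\in D$ and $\{j:Y_j>a_j\}=J$ has probability at least $2^{-d}q$. Let
\[
  \Delta_j:=\1_{\{Y_j>a_j\}}\bigl(Y_j-a_j+(a_j-f_j(X))_+\bigr)\;\ge\;0.
\]
The event $\{Y_j>a_j\}$ is determined by $S_j$, so replacing $Y_j-a_j$ by $f_j(X)-a_j$ does not change the expectation. Hence
\[
  \E[\Delta_j]=\E\bigl[\1_{\{Y_j>a_j\}}(f_j(X)-a_j)_+\bigr]\le U_j.
\]
For $j\in J$ we have $\Delta_j>0$ on $H$, so $U_j>0$, and Markov's inequality gives $\Pp(\Delta_j>\delta_j)\le q/K$. Thus, with probability at least $2^{-d}q-dq/K=2^{-d-1}q$, the event $H$ holds and $\Delta_j\le\delta_j$ for all $j\in J$. In that case $X\in G_J$, $Y\in D$, and $Y\le t^J$. So $J$ is admissible and $t^J\in D$.
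\end{proof}

\subsection{Lifting and sparse pooling}

It remains to reach $t^J$ with probability at least $cq^{d+1}$. For $s\in(0,1]$, write
\[
  m_{ij}(x,s):=\frac1s\int_{1-s}^1 f_j(x\vee ue_i)\dd u.
\]
If $x_i\le1-s$, this is receiver $j$'s posterior payoff when source $i$ sends its top-$s$ pool and the other sources reveal $x$. It is nondecreasing in $x$ and nonincreasing in $s$.

The next lemma offers two ways to close a receiver's gap. Either revelation closes it on a slightly smaller event, or the sources have pools of total mass $\Omega(q)$ that close it.

\begin{lemma}[Lifting lemma]\label{lem:lift}
There is $c_0>0$, depending only on $d$, with the following property. Suppose that $U_j>0$ and that $f_j\ge a_j-\delta_j$ on an increasing event $G$ of probability $\gamma>0$. Then there is an increasing event $G'\subseteq G$ for which one of the following holds.
\begin{enumerate}[label=(\alph*)]
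\item $\Pp(G')\ge c_0\gamma^{1+\eta}$, and $f_j\ge a_j+\delta_j$ on $G'$.
\item $\Pp(G')\ge\gamma/(8k)$, and there are $s_1,\dots,s_n\in[0,1]$ with $\sum_is_i\ge2\alpha q$ such that
\[
  \sum_{i:\ s_i>0,\ m_{ij}(x,s_i)\ge a_j+\delta_j}s_i\;\ge\;\frac1{8k}\sum_{i=1}^ns_i\qquad\text{for every }x\in G'.
\]
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:lift}. We first combine the lifts for different receivers.

\begin{lemma}[Pooling plan]\label{lem:plan}
Let $J$ be admissible for $q$. There are a set $R\subseteq J$, a number $\zeta\in(0,1]$, an event $A$, and masses $s_{ij}\ge0$, with $\sum_is_{ij}=\zeta/(2d)$ for $j\in R$ and $s_{ij}=0$ for $j\notin R$, such that
\begin{equation}\label{eq:plan}
  \Pp(A)\,\zeta^{|R|}\;\ge\;c\,q^{d+1},
\end{equation}
and every $x\in A$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $x_i<1-s_{ij}$ for all $i$ and $j$;
\item $f_j(x)\ge t^J_j$ for all $j\notin R$;
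\item for $j\in R$, the set $I_j(x):=\{i:s_{ij}>0,\ m_{ij}(x,s_{ij})\ge t_j^J\}$ has $\sum_{i\in I_j(x)}s_{ij}\ge\zeta/(16dk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $G=G_J$. Apply Lemma~\ref{lem:lift} to each $j\in J$ in turn, replacing $G$ by $G'$ each time. Let $R$ be the set of receivers for which we use alternative (b). For the final event $G$, put $\zeta:=\min\{\Pp(G),\alpha q\}$. There are at most $d$ steps and $(1+\eta)^d=1+1/d$, so
\begin{equation}\label{eq:zeta}
  \zeta\ge c\,q^{1+1/d}\quad\text{always},\qquad\text{and}\qquad\zeta\ge c\,q\quad\text{if }R=J.
\end{equation}

For $j\in R$, scale the masses from (b) down to total $\zeta/(2d)$, and call them $s_{ij}$. Shrinking a pool can only raise its mean, so (iii) holds on $G$.

Let $\Gamma$ be the box defined by (i). Then $\Pp(\Gamma)\ge1-\zeta/2\ge1/2$. Set
\[
  A:=\Gamma\cap G\cap\bigcap_{j\notin J}\{x:f_j(x)\ge a_j\}.
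\]
Properties (i)--(iii) hold on $A$. Each of the $1+d-|J|$ increasing events that we intersect with $\Gamma$ has probability at least $\zeta$, and hence at least $\zeta/2$ given $\Gamma$. Given $\Gamma$, the coordinates are still independent. Harris's inequality~\cite{Harris} says that increasing events are positively correlated under a product measure, so
\[
  \Pp(A)\,\zeta^{|R|}\;\ge\;\tfrac12(\zeta/2)^{1+d-|J|}\zeta^{|R|}\;\ge\;2^{-d-2}\,\zeta^{\,1+d-|J\setminus R|}.
\]
The last exponent is $d+1$ if $R=J$, and at most $d$ otherwise. In both cases \eqref{eq:zeta} gives \eqref{eq:plan}.
\end{proof}

The following lemma allows the sources to have other signals besides those in the plan. We will need this in Section~\ref{sec:universal}.

\begin{lemma}[Implementing a plan]\label{lem:implement}
Fix a plan as in Lemma~\ref{lem:plan} and $\lambda\in(0,1]$. Let $\Pi$ be a product experiment in which source $i$ reveals $X_i$ with probability $1-w_i(X_i)$. Suppose that for each $j$ with $s_{ij}>0$, source $i$ has a separate signal, sent with probability $\lambda$ when $X_i>1-s_{ij}$ and never otherwise. Then
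\[
  \Pp(Y_\Pi\ge t^J)\;\ge\;\Bigl(\frac{\lambda\zeta}{32dk}\Bigr)^{|R|}\,\E\Bigl[\1_A(X)\prod_{i=1}^n\bigl(1-w_i(X_i)\bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
We compare the signals of $\Pi$ with an auxiliary process. Draw a uniform point $X'$, and independently \emph{mark} each pair $(i,j)$ with probability $\lambda s_{ij}$. A source with no mark reports $X'_i$. A source with marks reports the signal of a marked $j$ with the smallest $s_{ij}$. Give each outcome the weight $\prod_i(1-w_i(X_i'))$.

For a single source, the weighted law of the report is at most the law of its signal under $\Pi$. Indeed, signal $j$ receives mass at most $\lambda s_{ij}$, and a revealed value $u$ receives density at most $1-w_i(u)$. Both joint laws are products over the sources, so the same domination holds for the vector of reports. It is therefore enough to bound the weighted probability of reports that induce $Y_\Pi\ge t^J$.

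Suppose that $X'=x\in A$, and that for each $j\in R$ some pair $(i,j)$ with $i\in I_j(x)$ is marked. The posterior that $\Pi$ assigns to these reports is a product of point masses and top pools. By (i), it is supported on points above $x$. By (ii), every receiver outside $R$ meets her target. For $j\in R$, some source $i\in I_j(x)$ reports a top-$s$ pool with $s\le s_{ij}$, so $Y_j\ge m_{ij}(x,s)\ge t_j^J$.

Given $x\in A$, the required marks occur independently for different $j\in R$. By (iii), each occurs with probability at least $1-\exp(-\lambda\zeta/(16dk))\ge\lambda\zeta/(32dk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Let $Y$ come from a joint experiment, and let $D$ be increasing with $q:=\Pp(Y\in D)>0$. Take $J$ from Lemma~\ref{lem:target} and its plan from Lemma~\ref{lem:plan}. Let each source $i$ draw $j\in[d]$ uniformly, send the label $j$ if $X_i>1-s_{ij}$, and reveal $X_i$ otherwise. Lemma~\ref{lem:implement} applies with $\lambda=1/d$, and by (i) every $w_i(X_i)$ vanishes on $A$. Hence $\Pp(Y_\Pi\in D)\ge cq^{d+1}$.

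Taking $D=\{g>u\}$ shows that $\Vprod(g)\ge c\,u\,\Pp(g(Y)>u)^{d+1}$ for every $u\in(0,1)$. Therefore
\[
  \E[g(Y)]=\int_0^1\Pp(g(Y)>u)\dd u\;\le\;\frac{d+1}{d}\Bigl(\frac{\Vprod(g)}{c}\Bigr)^{1/(d+1)}.
\]
The joint experiment was arbitrary, so the theorem follows.
\end{proof}

\subsection{Proof of the lifting lemma}\label{sec:lift}

We use the following inequality, which is proved in Section~\ref{sec:tail}. We interpret $p\ln(\ee/p)$ as $0$ when $p=0$.

\begin{theorem}[Submodular tail inequality]\label{thm:tail}
Let $X$ be uniform on $(0,1)^n$, let $f$ be monotone submodular, and suppose that $f\ge0$ on an increasing event $G$ of probability $\gamma>0$. For any integer $k\ge1$ and any $h>0$, define
\begin{align*}
  p(h)&:=\Pp\bigl(X\in G,\ f(X)\ge h\bigr),\\
  \sigma(h)&:=\sum_{i=1}^n\operatorname{Leb}\Bigl\{u\in(0,1):\Pp\bigl(f(X\vee ue_i)\ge h\mid X\in G\bigr)>\frac1{2k}\Bigr\}.
\end{align*}
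Then
\[
  \Pp\bigl(f(X)\ge2kh\bigr)\;\le\;\sigma(h)+\Bigl(\frac{2^{11}k}{\gamma}\,p(h)\ln\frac{\ee}{p(h)}\Bigr)^{k/2}.
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Write $U=U_j$, $\delta=\delta_j$, and $f=f_j-a_j+\delta$. Then $f\ge0$ on $G$, $\Pp(f(X)>\delta)\le\alpha q$, and $\E[(f(X)-\delta)_+]=U$. The target is now $2\delta$. Put $h_0:=8k\delta$, and choose $c_0\in(0,1]$ so that
\[
  \bigl(2^{11}k\ln(\ee/p)\bigr)^{k/2}p^2\;\le\;\frac p{8k}\qquad\text{for all }p\in(0,c_0].
\]
If $p(2\delta)\ge c_0\gamma^{1+\eta}$, then (a) holds with $G'=G\cap\{f\ge2\delta\}$. So assume the opposite.

\emph{Step 1: Single coordinates carry the surplus.}
For $h\ge h_0$ we have $p(h)\le c_0\gamma^{1+\eta}$, and so $p(h)/\gamma\le p(h)^{\eta/(1+\eta)}\le p(h)^{\eta/2}$. Since $k\eta/4\ge2$, Theorem~\ref{thm:tail} gives
\[
  \Pp(f(X)\ge2kh)\le\sigma(h)+\frac{p(h)}{8k}.
\]
We also have $\int_{h_0}^\infty p(h)\dd h\le U$ and $2kh_0\alpha q=U/4$. Hence
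\[
  U=\int_\delta^\infty\Pp(f(X)\ge t)\dd t
  \le2kh_0\alpha q+2k\int_{h_0}^\infty\Pp(f(X)\ge2kh)\dd h
  \le\frac U2+2k\int_{h_0}^\infty\sigma(h)\dd h.
\]
Thus $\int_{h_0}^\infty\sigma(h)\dd h\ge U/(4k)$.

\emph{Step 2: Choosing the pools.}
Define
\[
  v_i(u):=\sup\Bigl\{h\ge0:\Pp\bigl(f(X\vee ue_i)\ge h\mid X\in G\bigr)>\frac1{2k}\Bigr\}.
\]
This function is finite, nonnegative, and nondecreasing, and
\begin{equation}\label{eq:v}
  \Pp\bigl(f(X\vee ue_i)\ge v_i(u)\mid X\in G\bigr)\ge\frac1{2k}.
\end{equation}
It is integrable, because $v_i(u)\le2k\,\E[f(X\vee ue_i)\mid X\in G]$ and $f(x\vee ue_i)\le f(x)_++f(u,x_{-i})_+$. Put
\[
  s_i:=\min\Bigl\{1,\ \frac1{h_0}\int_0^1(v_i(u)-h_0)_+\dd u\Bigr\}.
\]
Since $\sigma(h)\le\sum_i\operatorname{Leb}\{v_i\ge h\}$, Step~1 gives $\sum_is_i\ge\min\{1,U/(4kh_0)\}=2\alpha q$.

If $s_i>0$, the average of $v_i$ over $(1-s_i,1)$ is at least $h_0$. This is clear when $v_i>h_0$ on the whole interval. Otherwise the interval contains $\{v_i>h_0\}$, so the integral of $v_i$ over it is at least $\int_0^1(v_i-h_0)_+\ge s_ih_0$.

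\emph{Step 3: The pools work on a large part of $G$.}
We use twice that a variable $Z\in[0,1]$ with $\E Z\ge2\beta$ satisfies $\Pp(Z\ge\beta)\ge\beta$. For $s_i>0$, let
\[
  Z_i(x):=\frac{\int_{1-s_i}^1v_i(u)\,\1_{\{f(x\vee ue_i)\ge v_i(u)\}}\dd u}{\int_{1-s_i}^1v_i(u)\dd u}.
\]
By \eqref{eq:v}, $Z_i(X)\ge1/(4k)$ with probability at least $1/(4k)$ given $X\in G$. For such a point $x\in G$, nonnegativity of $f$ on $G$ shows that the average of $f(x\vee ue_i)$ over the pool is at least $h_0/(4k)=2\delta$. That is, $m_{ij}(x,s_i)\ge a_j+\delta_j$.

Let $Z(x)$ be the fraction of $\sum_is_i$ contributed by the sources for which this last inequality holds. Then $Z$ is nondecreasing and $\E[Z(X)\mid X\in G]\ge1/(4k)$. So (b) holds with $G':=G\cap\{Z\ge1/(8k)\}$.
\end{proof}

\section{The submodular tail inequality}\label{sec:tail}

We now prove Theorem~\ref{thm:tail}. Write
\[
  C:=G\cap\{f\ge h\},\qquad p:=\Pp(C),\qquad\bar p:=p\ln(\ee/p).
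\]
The event $C$ is increasing. For any increasing event $B$, let $Q_B(x_{\le i})$ be the probability that $X\in B$ given $X_{\le i}=x_{\le i}$. We define it for every prefix by integrating out the remaining coordinates. It is nondecreasing in the prefix, and $(Q_B(X_{\le i}))_{i=0}^n$ is a martingale that starts at $\Pp(B)$ and ends at $\1_B(X)$.

Call $u$ \emph{weak} for coordinate $i$ if $\Pp(f(X\vee ue_i)\ge h\mid X\in G)\le1/(2k)$. We may assume $\sigma(h)<1$. The weak values of each coordinate then form a nonempty initial interval of $(0,1)$. Choose a weak value $\theta_i$ for each $i$, and put
\[
  B_0:=\{x:f(x\wedge\theta)\ge2kh\}.
\]
This event is increasing, and $\Pp(f(X)\ge2kh)\le\sum_i(1-\theta_i)+\Pp(B_0)$. The sum can be made arbitrarily close to $\sigma(h)$, so it suffices to prove
\begin{equation}\label{eq:goal}
  \Pp(B_0)\le\bigl(2^{11}k\bar p/\gamma\bigr)^{k/2}.
\end{equation}

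\subsection{Menus and amplification}

A \emph{menu} is a finite set $\M\subseteq[n]\times(0,1)$. Its element $(i,u)$ is an option to raise coordinate $i$ to $u$. Define
\begin{align*}
  \rho_{i,u}(x_{<i})&:=\Pp\bigl(X\in G,\ f(X\vee(u\wedge\theta_i)e_i)\ge h\ \big|\ X_{<i}=x_{<i}\bigr),\\
  \risk(\M)&:=\E\Bigl[\max_{(i,u)\in\M}\rho_{i,u}(X_{<i})\Bigr],
\end{align*}
with $\risk(\emptyset)=0$. The risk bounds the chance of landing in $C$ from $G$ by one online choice from the menu, capped at $\theta$. It is subadditive. Since $u\wedge\theta_i$ is weak, a menu with one element has risk at most $\gamma/(2k)$.

Fix $L\ge16$. Let $\Xi$ be a Poisson process on $[n]\times(0,1)$, independent of $X$, whose intensity is $L/4$ times Lebesgue measure on each copy of $(0,1)$.

\begin{lemma}[Random menus have low risk]\label{lem:random}
$\E[\risk(\Xi)]\le L\bar p$.
\end{lemma}

\begin{proof}
If $x\in G$ and $f(x\vee(u\wedge\theta_i)e_i)\ge h$, then $x\in C$ or $(u,x_{-i})\in C$. Hence
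\[
  \rho_{i,u}(x_{<i})\le Q_C(x_{<i})+Q_C(x_{<i},u).
\]
Fix $s\in(0,1]$. Let $\tau$ be the first $i\ge0$ with $Q_C(X_{\le i})\ge s/2$, or $\infty$ if there is none. The martingale maximal inequality gives $\Pp(\tau<\infty)\le2p/s$. The random set
\[
  \{(i,u):i\le\tau,\ Q_C(X_{<i},u)\ge s/2\}
\]
has expected measure $\sum_{i=1}^n\Pp(\tau=i)\le2p/s$. If $\tau=\infty$ and $\Xi$ misses this set, then $\rho_{i,u}(X_{<i})<s$ for all $(i,u)\in\Xi$. So the maximum in the definition of risk reaches $s$ with probability at most $(1+L/4)\,2p/s\le Lp/s$. Finally,
\[
  \int_0^1\min\{1,Lp/s\}\dd s\le L\int_0^1\min\{1,p/s\}\dd s=L\bar p.\qedhere
\]
\end{proof}

For an increasing event $B$ and a menu $\M$, let $B^{\M}$ be the set of points $x$ such that
\begin{equation}\label{eq:enlarge}
\begin{gathered}
  Q_B(x_{\le i})\ge L^{-2}\ \text{ for some }0\le i\le n,\qquad\text{or}\\
  Q_B(x_{<i},u)\ge L^{-2}\ \text{ for some }(i,u)\in\M.
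\end{gathered}
\end{equation}
This event is increasing. Informally, at some moment $B$ is within reach, possibly after using one option from the menu.

\begin{lemma}[Amplification lemma]\label{lem:amplify}
If $B$ is increasing and $\Pp(B)<L^{-2}$, then there is a menu $\M$ with
\[
  \risk(\M)\le4L\bar p+\frac\gamma{2k}\qquad\text{and}\qquad\Pp(B^{\M})\ge\frac L{16}\,\Pp(B).
\]
\end{lemma}

\begin{proof}
Assume $\Pp(B)>0$. Let $\tau\ge1$ be the first $i$ with $Q_B(X_{\le i})\ge L^{-2}$, or $\infty$ if there is none. Put
\[
  b:=\Pp\bigl(\tau<\infty,\ Q_B(X_{\le\tau})\ge1/L\bigr).
\]
Since $X\in B$ implies $\tau<\infty$,
\[
  \Pp(B)=\E\bigl[\1_{\{\tau<\infty\}}Q_B(X_{\le\tau})\bigr]\le b+\Pp(\tau<\infty)/L.
\]
If $b<\Pp(B)/2$, then $\Pp(B^\emptyset)=\Pp(\tau<\infty)\ge L\,\Pp(B)/2$, and the empty menu works. So assume $b\ge\Pp(B)/2$.

Consider the random sets
\[
  T:=\{(i,u):i\le\tau,\ Q_B(X_{<i},u)\ge1/L\},\qquad T_i:=\{(i',u)\in T:i'\ge i\}.
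\]
Whether $(i,u)\in T$ is determined by $X_{<i}$, and the expected measure of $T$ is $b$. On $\{\tau\ge i\}$, the conditional expected measure of $T_i$ given $X_{<i}$ is
\begin{equation}\label{eq:future}
  \Pp\bigl(\tau<\infty,\ Q_B(X_{\le\tau})\ge1/L\ \big|\ X_{<i}\bigr)\le L\,Q_B(X_{<i})<1/L.
\end{equation}

Call a point $z=(i,u)$ of $\Xi$ \emph{good} if $z\in T$, no other point of $\Xi$ lies in $T_i$, and $\risk(\Xi\setminus\{z\})\le4L\bar p$. There is at most one good point. The Mecke formula~\cite[Theorem~4.1]{LP} states that a Poisson process with diffuse intensity $\nu$ satisfies $\E\sum_{z\in\Xi}\varphi(z,\Xi\setminus\{z\})=\int\E[\varphi(z,\Xi)]\dd\nu(z)$ for $\varphi\ge0$. Therefore
\[
  \Pp(\text{a good point exists})=\frac L4\sum_{i=1}^n\int_0^1\Pp\bigl((i,u)\in T,\ \Xi\cap T_i=\emptyset,\ \risk(\Xi)\le4L\bar p\bigr)\dd u.
\]
Condition on $X_{<i}$ with $(i,u)\in T$. By \eqref{eq:future}, $\Xi$ meets $T_i$ with probability at most $1/4$. By Lemma~\ref{lem:random}, its risk exceeds $4L\bar p$ with probability at most $1/4$. So a good point exists with probability at least $Lb/8\ge L\,\Pp(B)/16$.

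When it exists, $X\in B^\Xi$ and $\risk(\Xi)\le4L\bar p+\gamma/(2k)$. Since $\Xi$ is independent of $X$, some realization of $\Xi$ satisfies both conclusions.
\end{proof}

\subsection{Steering into the rare event}

\begin{lemma}[Steering lemma]\label{lem:steer}
Let $0\le m\le k-1$, let $\M_0,\dots,\M_{m-1}$ be menus, and put $B_{\ell+1}:=B_\ell^{\M_\ell}$ for $0\le\ell<m$. If $\Pp(B_m)\ge L^{-2}$, then
\[
  \gamma\;\le\;(m+1)L^2p+\sum_{\ell=0}^{m-1}\risk(\M_\ell).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The process.}
Write $Q_\ell:=Q_{B_\ell}$. We build $W=X\vee\xi$ in $n$ steps. At step $i$ we choose $\xi_i\in[0,1)$ using the past and fresh randomness, and only then reveal $X_i$. Let $\mathcal F_i$ be generated by the first $i$ steps. The \emph{level} after step $i$ is
\[
  \ell_i:=\min\bigl\{\ell\in\{0,\dots,m\}:Q_\ell(W_{\le i'})\ge L^{-2}\text{ for some }0\le i'\le i\bigr\}.
\]
It is well defined because $\Pp(B_m)\ge L^{-2}$, and it is nonincreasing in $i$. At the moment when level $\ell$ is entered, $Q_\ell$ is at least $L^{-2}$. Step $i$ is taken at level $\ell=\ell_{i-1}$, as follows.
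\begin{itemize}
\item \emph{Menu step.} If $\ell\ge1$ and some $(i,u)\in\M_{\ell-1}$ has $Q_{\ell-1}(W_{<i},u)\ge L^{-2}$, let $\xi_i$ be the largest such $u$. Then $\ell_i<\ell$, so each level has at most one menu step.
\item \emph{Tilt step.} Otherwise consider the nondecreasing probability density
\[
  r_i(u):=Q_\ell(W_{<i},u)/Q_\ell(W_{<i}).
\]
The function $u\mapsto u^{-1}\int_0^ur_i$ is nondecreasing and continuous on $(0,1)$ and tends to $1$ as $u\to1$. Draw $\xi_i\in[0,1)$ with this distribution function, allowing an atom at $0$. Given $\mathcal F_{i-1}$, the variable $W_i=X_i\vee\xi_i$ has distribution function $\int_0^ur_i$, and hence density $r_i$.
\end{itemize}
A tilt step keeps $Q_\ell$ positive almost surely, so all the denominators are positive.

\emph{Step 2: $W\in B_0$ almost surely.}
Let $\ell=\ell_n$. Then $Q_\ell(W)>0$, so $W\in B_\ell$. Suppose that $\ell\ge1$. Then $W$ satisfies one of the two conditions in \eqref{eq:enlarge} for $B_{\ell-1}$ and $\M_{\ell-1}$. The first contradicts the definition of $\ell_n$. Under the second, some $(i,u)\in\M_{\ell-1}$ has $Q_{\ell-1}(W_{<i},u)\ge L^{-2}$. Every extension of $W_{<i}$ then lies in $B_\ell$, so $Q_\ell(W_{<i})=1$. This gives $\ell_{i-1}\le\ell$, and hence $\ell_{i-1}=\ell$. But then step $i$ is a menu step and $\ell_i<\ell$, which is again a contradiction.

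\emph{Step 3: One piece yields a gain.}
For $0\le\ell\le m$, the \emph{tilt piece} of level $\ell$ is the vector that equals $\xi_i$ at the tilt steps of that level and $0$ elsewhere. A menu step at coordinate $i$ gives the \emph{menu piece} $(\xi_i\wedge\theta_i)e_i$. There are at most $2m+1<2k$ pieces, and $W\wedge\theta$ lies below the join of $X$ with all of them.

For any $w^1,\dots,w^N\in[0,1)^n$, monotonicity and submodularity give, by induction on $N$,
\begin{equation}\label{eq:subadd}
  f(x\vee w^1\vee\dots\vee w^N)-f(x)\;\le\;\sum_{a=1}^N\bigl(f(x\vee w^a)-f(x)\bigr).
\end{equation}
If $X\in G$, then $f(X)\ge0$, so $2kh\le f(W\wedge\theta)\le\sum_wf(X\vee w)$, where $w$ ranges over the pieces. Thus, almost surely on $\{X\in G\}$, some piece $w$ has $f(X\vee w)\ge h$, and hence $X\vee w\in C$.

\emph{Step 4: Bounding each piece.}
Let $w$ be the tilt piece of level $\ell$, and put $Z:=X\vee w$. The type and level of step $i$ are determined by $\mathcal F_{i-1}$. Given $\mathcal F_{i-1}$, the variable $Z_i$ has density $r_i$ at a tilt step of level $\ell$, and is uniform otherwise. Let $\Lambda_i$ be the product of $r_{i'}(Z_{i'})$ over the tilt steps $i'\le i$ of level $\ell$. These steps are consecutive and begin when the level is entered. The product therefore telescopes, and $\Lambda_n\le L^2$.

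The process $Q_C(Z_{\le i})/\Lambda_i$ is a supermartingale. Indeed, at a tilt step of level $\ell$ its conditional expectation is
\[
  \frac1{\Lambda_{i-1}}\int_{\{r_i>0\}}Q_C(Z_{<i},u)\dd u\;\le\;\frac{Q_C(Z_{<i})}{\Lambda_{i-1}},
\]
and at the other steps it is a martingale. Hence $\Pp(Z\in C)\le L^2\,\E[\1_C(Z)/\Lambda_n]\le L^2p$.

Now take a level $\ell\ge1$. The event that its menu step uses $(i,u)$ belongs to $\mathcal F_{i-1}$, while $(X_i,\dots,X_n)$ is independent of $\mathcal F_{i-1}$. So the probability that this level has a menu piece $w$, with $X\in G$ and $f(X\vee w)\ge h$, equals
\[
  \E\Bigl[\sum_{(i,u)\in\M_{\ell-1}}\1_{\{\text{level $\ell$ uses }(i,u)\}}\,\rho_{i,u}(X_{<i})\Bigr]\;\le\;\risk(\M_{\ell-1}).
\]
The lemma follows from Step~3 and a union bound over the pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Suppose that $L\ge16$ and $8kL^2\bar p\le\gamma$. Starting from $B_0$, apply Lemma~\ref{lem:amplify} repeatedly while the current event has probability below $L^{-2}$. If we reached $\Pp(B_m)\ge L^{-2}$ with $m\le k-1$, then Lemma~\ref{lem:steer} would give
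\[
  \gamma\le kL^2p+4kL\bar p+\frac\gamma2\le2kL^2\bar p+\frac\gamma2\le\frac{3\gamma}4,
\]
which is impossible. Hence $(L/16)^{k-1}\Pp(B_0)\le\Pp(B_{k-1})<L^{-2}$, and so $\Pp(B_0)\le(16/L)^k$.

If $p=0$, let $L\to\infty$. If $p>0$, take $L=(\gamma/(8k\bar p))^{1/2}$. This proves \eqref{eq:goal} when $L\ge16$. When $L<16$, the right side of \eqref{eq:goal} exceeds $1$.
\end{proof}

\begin{remark}[Tails at the scale of the fluctuations]
Suppose that changing one coordinate changes $f$ by at most $1$. Let $a$ be a median of $f(X)$, and suppose that $U:=\E[(f(X)-a)_+]>0$. Apply Theorem~\ref{thm:tail} to $f-a$ with $G=\{f\ge a\}$. For $h\ge1+4kU$, Markov's inequality gives $\sigma(h)=0$ and $p(h)\le U/h$, so
\[
  \Pp(f(X)\ge a+2kh)\le\Bigl(2^{12}k\,\frac Uh\ln\frac{\ee h}U\Bigr)^{k/2}.
\]
The upper tail thus decays faster than every power at the scale $1+U$, however large $\E f(X)$ is.
\end{remark}

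\section{Unknown decision functions}\label{sec:universal}

The plans of Lemma~\ref{lem:plan} depend only on the prior, the payoffs, $q$, and $J$. We can therefore mix over them, as~\cite{JWX} do for cutoffs.

\begin{theorem}[Universal guarantee]\label{thm:universal}
For every product prior and all monotone submodular payoffs $f_1,\dots,f_d$, there is a product experiment $\Pi$ such that
\[
  V_\Pi(g)\ge c_{d,\varepsilon}\,\Vjoint(g)^{d+1+\varepsilon}
\]
for every $\varepsilon>0$ and every decision function $g$. The constant $c_{d,\varepsilon}>0$ depends only on $d$ and $\varepsilon$.
\end{theorem}

\begin{lemma}[Conditional product bound, {\cite[Lemma~3.4]{JWX}}]\label{lem:product}
If $W_1,\dots,W_n\in[0,1/2]$ are independent and $\sum_i\E W_i\le1/2$, then for all $r>0$ and all events $A$,
\[
  \E\Bigl[\1_A\prod_i(1-W_i)\Bigr]\ge\ee^{-2^r/r}\,\Pp(A)^{1+1/r}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
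\emph{Step 1: The experiment.}
For each $\ell\ge1$ and each $J$ admissible for $q_\ell:=2^{-\ell}$, fix a plan with masses $s_{ij}^{\ell,J}$. Source $i$ privately draws each label $(\ell,J,j)$ with probability
\[
  \lambda_\ell:=\frac1{d\,2^{d+1}\,\ell(\ell+1)}.
\]
These probabilities sum to at most $1/2$. If the source draws $(\ell,J,j)$ and $X_i>1-s_{ij}^{\ell,J}$, it sends that label. In all other cases it reveals $X_i$. Its probability $w_i(X_i)$ of not revealing is at most $1/2$. Since $\sum_is_{ij}^{\ell,J}\le1$, we also have $\sum_i\E[w_i(X_i)]\le1/2$.

\emph{Step 2: Increasing sets.}
Let $Y$ come from a joint experiment, and let $D$ be increasing with $q:=\Pp(Y\in D)>0$. Choose $\ell\ge1$ with $q/2\le q_\ell\le q$. Lemma~\ref{lem:target} gives a set $J$, admissible for $q_\ell$, whose target lies in $D$. Apply Lemmas~\ref{lem:implement} and~\ref{lem:product} to its plan. Since \eqref{eq:plan} also gives $\Pp(A)\ge cq_\ell^{d+1}$, for every $r>0$ we get
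\[
  \Pp(Y_\Pi\in D)\ge\Bigl(\frac{\lambda_\ell}{32dk}\Bigr)^{d}\ee^{-2^r/r}\,\zeta^{|R|}\,\Pp(A)^{1+1/r}
  \ge\Bigl(\frac{\lambda_\ell}{32dk}\Bigr)^{d}\ee^{-2^r/r}\bigl(c\,q_\ell^{d+1}\bigr)^{1+1/r}.
\]
Take $r=2(d+1)/\varepsilon$. The ratio $\lambda_\ell^d/q_\ell^{\varepsilon/2}$ is bounded below in terms of $d$ and $\varepsilon$. Thus $\Pp(Y_\Pi\in D)\ge c_{d,\varepsilon}\,q^{d+1+\varepsilon}$.

\emph{Step 3: Decision functions.}
Take $D=\{g>u\}$ and integrate over $u\in(0,1)$. By Jensen's inequality, $V_\Pi(g)\ge c_{d,\varepsilon}\,\E[g(Y)]^{d+1+\varepsilon}$. This holds for every joint experiment.
\end{proof}

\section{Tightness and limitations}\label{sec:limits}

The joint experiments in this section send one public signal, so the gaps are not due to private signaling.

\subsection{Tightness of the exponent, even with interaction}

A \emph{public protocol} has finitely many rounds. In each round, a source determined by the transcript posts a message. The message may depend on the transcript and on that source's coordinate and private randomness. The receivers see the whole transcript. Product experiments and sequential signaling are special cases.

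Given the transcript so far, each message involves the private data of only one source. By induction on the rounds, the coordinates therefore remain independent given the transcript.

\begin{theorem}[Lower bound for $d$ receivers]\label{thm:lower}
For every $d\ge1$ and $q,\delta\in(0,1)$, there are $d+1$ independent two-point coordinates, $d$ additive payoffs with nonnegative weights, and a unanimity rule $g$, such that $\Vjoint(g)\ge q$ and every public protocol has value at most $(q+d\delta)^{d+1}$.
\end{theorem}

\begin{proof}
Let $X_0=1-\delta$ with probability $q$. For $j\in[d]$, let $X_j=d+q/\delta$ with probability $\delta^2$. Each coordinate is $0$ otherwise. Put $f_j(x)=x_0+x_j$, and let $g(y)=1$ exactly when $y_j\ge1$ for all $j$.

\emph{Joint value.} The event that some coordinate is positive has probability between $q$ and $q+d\delta^2$. Each $f_j$ vanishes off this event and has mean $q+d\delta^2$. Announcing whether the event occurs persuades all the receivers whenever it does.

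\emph{Public protocols.} Let $Z_i$ be the posterior mean of $X_i$. If all the receivers are persuaded, then $Z_j\ge1-Z_0\ge\delta$ for every $j\in[d]$. As in~\cite[Theorem~4.1]{JWX}, $Z_0\in[0,1-\delta]$ implies $(1-Z_0)(Z_0+\delta)\ge\delta$. Hence
\[
  (Z_0+\delta)\prod_{j=1}^d\frac{Z_j}\delta\;\ge\;1
\]
on the event of success. The left side is nonnegative. By conditional independence, it is the posterior mean of $(X_0+\delta)\prod_j(X_j/\delta)$. Its expectation is therefore $(q(1-\delta)+\delta)(q+d\delta)^d\le(q+d\delta)^{d+1}$.
\end{proof}

Letting $\delta\to0$ and then $q\to0$ rules out every exponent below $d+1$.

\subsection{The role of monotonicity}

\begin{proposition}[Impossibility without monotonicity]\label{prop:monotone}
For every odd $n\ge3$, there are instances with $n$ independent binary coordinates and
\begin{enumerate}[label=(\roman*)]
\item one submodular payoff and a cutoff rule $g$, with $\Vjoint(g)\ge1/\ee$ and $\Vprod(g)\le2/n$;
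\item two additive payoffs and a unanimity rule $g$, with $\Vjoint(g)\ge1/2$ and $\Vprod(g)\le(12/n)^{1/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N:=\sum_iX_i$, and let $Z_i$ be the posterior mean of $X_i$ under a product experiment.

(i) Let the coordinates be Bernoulli$(1/n)$. Take the submodular payoff $X_1-2(N-1)^2$ and the cutoff $1/n$. The event $\{N=1\}$ has probability $(1-1/n)^{n-1}\ge1/\ee$ and conditional mean payoff $1/n$.

Under a product experiment, the posterior variance of $N$ is at least $Z_1(1-Z_1)$. So the posterior payoff is at most $Z_1(2Z_1-1)$. Success requires $Z_1>1/2$, which has probability at most $2/n$.

(ii) Let the coordinates be uniform on $\{-1,1\}$. Take the payoffs $N$ and $-N$, with cutoffs $t$ and $-t$, where $t:=\E|N|$. H\"older's inequality and $\E N^4\le3n^2$ give $t^2\ge n/3$. Announcing the sign of $N$ succeeds with probability $1/2$.

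A product experiment succeeds only when $\sum_iZ_i=t$. The $Z_i$ are independent, centered, and bounded by $1$ in absolute value. Let $s^2$ be the variance of their sum; we may assume $s>0$. Chebyshev's inequality bounds the success probability by $s^2/t^2$. By the Berry--Esseen theorem~\cite{Shevtsova}, the distribution function of the sum is within $\sum_i\E|Z_i|^3/s^3\le1/s$ of a Gaussian one. So every atom has mass at most $2/s$. The smaller of the two bounds is at most
\[
  (s^2/t^2)^{1/3}(2/s)^{2/3}=(4/t^2)^{1/3}\le(12/n)^{1/3}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

For independent coordinates and monotone submodular payoffs, the worst-case exponent of decentralization is the number of receivers plus one. It is unaffected by the number of sources, by the passage from additive to submodular payoffs, and by public interaction. Three questions remain.

\paragraph{The constants.}
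Our $c_d$ decreases very quickly with $d$. Can one take $c_d=\ee^{-O(d)}$? It would also be useful to know whether the logarithm in Theorem~\ref{thm:tail} can be removed.

\paragraph{Correlated priors.}
Arbitrary correlation destroys the guarantee~\cite[Proposition~4.5]{JWX}, and our results do not address weak correlation. The steering process uses independence in an essential way: raising one coordinate must leave the law of the later coordinates unchanged. Markov random fields at high temperature are a natural next case.

\paragraph{Computation.}
The menus appear only in the analysis. The experiment itself is specified by at most $nd$ pool masses. We have not shown that suitable masses can be found in polynomial time from value queries to the payoffs.

\begin{thebibliography}{99}\small
\bibitem{AB} I.~Arieli and Y.~Babichenko. Private Bayesian persuasion. \emph{Journal of Economic Theory} 182, 2019.
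\bibitem{BB} Y.~Babichenko and S.~Barman. Algorithmic aspects of private Bayesian persuasion. In \emph{ITCS}, 2017.
\bibitem{BH} M.-F.~Balcan and N.~J.~A.~Harvey. Submodular functions: learnability, structure, and optimization. arXiv:1008.2159.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding for matroid polytopes and applications. arXiv:0909.4348.
\bibitem{DX} S.~Dughmi and H.~Xu. Algorithmic Bayesian persuasion. In \emph{STOC}, 2016.
\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Annals of Mathematics} 194, 2021.
\bibitem{Harris} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society} 56, 1960.
\bibitem{Hitczenko} P.~Hitczenko. Comparison of moments for tangent sequences of random variables. \emph{Probability Theory and Related Fields} 78, 1988.
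\bibitem{HJ} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Mathematica} 52, 1974.
\bibitem{JWX} S.~Jia, K.~Wang, and R.~Xu. Persuasion by parts. arXiv:2611.02845, 2026.
\bibitem{KG} E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review} 101, 2011.
\bibitem{KL} B.~Klartag and J.~Lehec. Poisson processes and a log-concave Bernstein theorem. \emph{Studia Mathematica} 247, 2019.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 49, 2013.
\bibitem{MIC} N.~Mirzavand Boroujeni, K.~Iyer, and W.~L.~Cooper. Decentralized signaling mechanisms. arXiv:2504.14163.
\bibitem{PSSZ} R.~Paes Leme, J.~Schneider, H.~Shang, and S.~Zheng. Bayesian conversations. arXiv:2307.08827.
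\bibitem{PV} G.~Paouris and P.~Valettas. A Gaussian small deviation inequality for convex functions. \emph{Annals of Probability} 46, 2018.
\bibitem{Shevtsova} I.~G.~Shevtsova. An improvement of convergence rate estimates in the Lyapunov theorem. \emph{Doklady Mathematics} 82, 2010.
\bibitem{Vondrak} J.~Vondr\'ak. A note on concentration of submodular functions. arXiv:1005.2791.
\end{thebibliography}

\end{document}
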